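\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\IEmb}{\Im\mathrm{Emb}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Knotted equivariant balls]{Knotted equivariant balls in closed symplectic four-manifolds}
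\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of equivariant symplectic embeddings of a ball into a closed symplectic four-manifold, centred at a prescribed fixed point, can be disconnected. For every non-trivial finite cyclic group, we construct an action with an isolated fixed point at which this space has infinitely many components. The balls representing these components are equivariantly smoothly isotopic, and they become Hamiltonian isotopic when the action is forgotten. The manifolds are cyclic covers of surfaces birational to an elliptic K3 surface, and the balls are the images of one of them under the powers of an elliptic twist. They are distinguished by a degree argument for two-parameter families of pseudo-holomorphic tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a symplectic manifold is whether any two embedded balls of the same capacity are isotopic. For open four-manifolds the camel theorem~\cite{MT} gives a negative answer, and non-isotopic embeddings are also known for domains other than balls~\cite{GU}. For balls in closed four-manifolds, the known results all go the other way. After work on rational and ruled surfaces, see~\cite{Bir}, McDuff~\cite{McD} derived connectedness from the fact that deformations between cohomologous symplectic forms can be turned into isotopies. This fact holds whenever $b^+=1$~\cite{LL}. When $b^+>1$ the holomorphic curves used in its proof are missing, and little is known beyond uniqueness results for embeddings of K\"ahler type~\cite{EV}.

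The picture has been the same in the presence of symmetry. Equivariant balls with a given centre are isotopic for toric actions~\cite{Pel}. Chakravarthy, Chiang, Kessler and Pinsonnault~\cite{CCKP} raised the connectedness question for an arbitrary compact group acting on a closed symplectic four-manifold. They answered it positively for circle actions on the projective plane and on rational ruled surfaces, and proposed finite cyclic groups as a next case. Related embedding problems for cyclic groups are studied in~\cite{HPW,AH}.

In this paper we show that the general question has a negative answer for every non-trivial finite cyclic group. To our knowledge, these are the first non-isotopic balls with the same centre in a closed symplectic four-manifold with a symplectic group action.

\subsection{The equivariant framework}
Throughout, $n\geq2$ and $q$ are coprime integers with $1\leq q\leq n/2$. The group $G=\Z_n$ of $n$-th roots of unity acts on $\C^2$ by
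\[
\zeta\cdot(z_1,z_2)=(\zeta z_1,\zeta^qz_2),
\]
hence on the closed ball $B^4(c)=\{\pi|z|^2\leq c\}$. Given a symplectic $G$-manifold $(M,\om)$ and a fixed point $p$, we write $\Emb^G(M,p,c)$ for the space of equivariant symplectic embeddings $B^4(c)\to M$ that take $0$ to $p$, with the $C^\infty$ topology. Its quotient by the reparametrization group $\Symp^G(B^4(c))$ is denoted by $\IEmb^G(M,p,c)$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $n$ and $q$ be as above and let $c_1>n$. There are a closed connected symplectic four-manifold $(M,\om)$ with an effective symplectic $G$-action, an isolated fixed point $p$, an embedding $\iota\in\Emb^G(M,p,c_1)$ and an equivariant symplectomorphism $f$ of $M$ fixing $p$, with the following properties.
\begin{enumerate}
\item For every $n<c\leq c_1$, the restrictions to $B^4(c)$ of the embeddings $f^k\circ\iota$, $k\in\Z$, lie in pairwise distinct path components of $\Emb^G(M,p,c)$.
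\item The map $f$ is isotopic to the identity through equivariant diffeomorphisms.
\item The embeddings $f^k\circ\iota$ are all Hamiltonian isotopic if the isotopy is not required to be equivariant.
\end{enumerate}
\end{thm}

Since $q=1$ is allowed for every $n$, the theorem applies to all non-trivial finite cyclic groups. By parts (2) and (3), the knotting disappears if either the symplectic form or the action is forgotten. It is also not a matter of parametrization.

\begin{cor}\label{cor:main}
For $n<c\leq c_1$, the space $\IEmb^G(M,p,c)$ of unparametrized invariant balls has infinitely many components.
\end{cor}

\subsubsection{Idea of the proof.}
The quotient $M/G$ is birational to an elliptic K3 surface, whose section has been contracted to the image of $p$. Every pseudo-holomorphic curve in the fibre class $F$ therefore passes through that point. We give $F$ a small area, so that an almost complex structure which is standard on a large ball has no curve in this class. The quotient also contains two exceptional spheres $E_1$ and $E_2$, which are too large for curves in the class $F$ to meet them.

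The map $f$ comes from a loop of symplectic forms that encircles the locus where $F-E_1$ is represented. Along such a loop, the tori in the class $F$ must sweep out a wall between $E_1$ and $E_2$. An isotopy from $f^k\circ\iota$ to $\iota$ would deform the $k$-fold loop into one along which there are no tori at all.

Several ingredients come from earlier work. The map $f$ is an equivariant version of the elliptic twist of Shevchishin and Smirnov~\cite{SS}. Detecting a loop of forms by the curves over a spanning disc goes back to Kronheimer~\cite{Kro}, and was applied to blow-ups of tori and K3 surfaces by Smirnov~\cite{Smi} and Du~\cite{Du}. Adding a large multiple of the real part of a holomorphic two-form is an observation of Dr\u{a}ghici, see~\cite{LN}, and the almost complex structures in~\eqref{eq:J} are a cut-off version of those of Lee and Parker~\cite{LP}. The new points are to twist along a curve through the centre of the ball, and to compare two exceptional spheres in order to show that the twist cannot preserve a large ball.

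\subsubsection{Questions left open.}
We do not settle the case of the trivial group. The proof needs curves of index zero that are forced through the centre, and it is the singularity of $M/G$ that provides them. Our actions permute exceptional spheres, so the case of homologically trivial actions also remains open. Finally, the blow-ups along the balls $f^k\circ\iota$ are equivariantly symplectomorphic, so Theorem~\ref{thm:main} does not disprove the uniqueness of equivariant blow-ups.

\subsection{Organization of the paper}
Section~\ref{sec:surfaces} constructs $M$ as a projective surface. Section~\ref{sec:ball} produces invariant symplectic forms that admit a large equivariant ball, and Section~\ref{sec:twist} constructs the twist. Section~\ref{sec:curves} studies the curves in the fibre class and contains the degree argument. The main results are deduced in Section~\ref{sec:proof}.

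\section{Cyclic covers of elliptic K3 surfaces}\label{sec:surfaces}

We use the same letter for a curve, its proper transforms and their homology classes. The integrable complex structure of each surface below is denoted by $I$.

\subsection{The surfaces}
Let $X_0$ be the Kummer surface of $(\C/\Z[i])^2$. The first projection induces an elliptic fibration, with fibre class $F$ and with a section $S_1$ of square $-2$. The standard holomorphic two-form of the torus induces a nowhere vanishing one on $X_0$, with periods in $\Q[i]$. Let $\Om$ be a non-zero multiple of it such that $[\re\Om]$ is integral. The Picard number of $X_0$ is greater than two.

Let $n/q=[e_1,\dots,e_\ell]$, $e_i\geq2$, be the Hirzebruch--Jung continued fraction. Since $q\leq n/2$, we have $e_1\geq3$ unless $(n,q)=(2,1)$. If $\ell>1$, blow up a point of $S_1$ to create a curve $S_2$, then a general point of $S_2$ to create $S_3$, and so on. This gives a chain $S_1,\dots,S_\ell$ with squares $-3,-2,\dots,-2,-1$. For every $\ell$, we then blow up further general points on the $S_i$ until $S_i^2=-e_i$, and call $Z_j$ the exceptional curves of these last blow-ups. Let $X_1$ be the resulting surface and put $S=S_1\cup\dots\cup S_\ell$.

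Contracting $S$ gives a projective surface $Y_1$ with one singular point, of type $\C^2/G$; see~\cite{Art} and~\cite[III.5]{BHPV}. In the chart $(u,v)=(z_1^n,z_2/z_1^q)$ of the resolution, $S_1$ is $\{u=0\}$. A general fibre has an equation $v=h(u)$ there, so its preimage in $\C^2$ is the smooth curve $z_2=z_1^qh(z_1^n)$. This equation has weight $q$ under $G$, and its $n$-th power vanishes to order $q$ along $S_1$. Hence the image of the fibre in $Y_1$ generates the local class group $\Z_n$ and has square $q/n$.

Choose an ample Cartier divisor $H$ on $Y_1$ whose class is not in the rational span of $F$ and the $Z_j$. This is possible by the bound on the Picard number. After replacing $H$ by a large multiple, the Weil divisor $L=F+H$ is such that $nL$ is very ample. Let $D\in|nL|$ be a smooth connected curve that misses the singular point, and let
\[
M_1=\operatorname{Spec}\bigoplus_{i=0}^{n-1}\mathcal O_{Y_1}(-iL)\longrightarrow Y_1
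\]
be the associated cyclic cover~\cite[\S2.4]{KM}. It is totally branched along $D$. Near the singular point it is $\C^2\to\C^2/G$, because $L$ generates the local class group. Thus $M_1$ is a smooth connected projective surface with an action of $G$. The fixed set consists of the preimage of $D$ and of one point $p$ with weights $(1,q)$, and the action is free elsewhere.

Choose a general smooth fibre $F_1\subset X_1$, transverse to $D$, and points $x_1\in F_1$ and $x_2\notin F_1$ that do not lie on $S$, $D$ or any $Z_j$. Let $X$ be the blow-up of $X_1$ at these two points, with exceptional curves $E_1$ and $E_2$. Let $M$ be the blow-up of $M_1$ at their $2n$ preimages. We have maps
\[
X\longrightarrow Y=M/G\longleftarrow M,
\]
the first of which contracts $S$. For a curve $C\not\subset S$ in $X$, we write $\widehat C\subset M$ for the preimage of its image in $Y$.

Let $A\subset X$ be the proper transform of $F_1$, in the class $F-E_1$. The curve $\hA$ is smooth, connected and invariant, it contains $p$, and
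\begin{equation}\label{eq:negative}
\hA\cdot\hA=n\,(q/n-1)=q-n<0 .
\end{equation}
The form $\Om$ pulls back to an invariant holomorphic form on $M\setminus\{p\}$, which extends over $p$ by Hartogs' theorem. It has no zero outside the invariant set
\[
W=\{p\}\cup\widehat D\cup\widehat E_1\cup\widehat E_2\cup\bigcup_j\widehat Z_j .
\]
This set contains the fixed set $M^G$ and meets $\hA$ in finitely many points.

\subsection{The cohomology class}
A class $\alpha\in H^2(X;\R)$ that vanishes on the $S_i$ comes from $Y$, and so corresponds to an invariant class $\hat\alpha$ on $M$. We have $\hat\alpha(\widehat C)=n\,\alpha(C)$ for irreducible $C\neq D$, and $\hat\alpha(\widehat D)=\alpha(D)$.

Fix numbers $c_1<c_2<c_3$, and a positive integer $N$ larger than $c_3$ times the multiplicity at $p$ of any irreducible curve in $W$. The classes $F,S_i,Z_j,E_1,E_2$ form a basis of a unimodular sublattice of $H_2(X;\Z)$, and $D$ is not in its rational span. So there is a class $a_0\in H^2(X;\Z)$ with
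\begin{equation}\label{eq:class}
a_0(S_i)=0,\quad a_0(F)=a_0(E_1)=a_0(E_2)=1,\quad a_0(Z_j)=N,\quad a_0(D)>0 .
\end{equation}
The curves of $W$ through $p$ are components of the $\widehat Z_j$, and $\hat a_0$ is at least $N$ on each of them. Therefore
\begin{equation}\label{eq:areas}
\hat a_0(\hA)=0,\qquad \hat a_0(C)>c_3\operatorname{mult}_pC\quad\text{for every irreducible curve }C\subset W .
\end{equation}

\section{Invariant symplectic forms with a large ball}\label{sec:ball}

A real two-form $\beta$ \emph{tames $J$ along} a subset of $M$ if $\beta(v,Jv)>0$ for every non-zero vector $v\in TM$ based at a point of that subset. We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that the unit ball with the form $c\,dd^c|z|^2$ is symplectomorphic to $B^4(c)$. Two elementary facts will be used repeatedly.

\begin{Remark}\label{rem:elementary}
(a) If $\kappa$ tames $I$ on an open neighbourhood $V$ of $W$, then $\kappa+R\re\Om$ is non-degenerate for all $R$ above a bound that depends only on $V$ and on the size of $\kappa$ outside $V$. Indeed, $\re\Om(v,Iv)=0$, so the sum tames $I$ on $V$, while $\re\Om$ is non-degenerate on the compact set $M\setminus V$.

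(b) If $h_0\geq0$ and $h_1$ are continuous functions on a compact space, and $h_1>0$ on the zero set of $h_0$, then $h_0+sh_1>0$ for all small $s>0$.
\end{Remark}

\subsection{Taming along $W$}

\begin{lemma}\label{lemma:taming}
Let $P\subset W$ be a finite invariant set containing $p$ and the singular points of $W$. Let $\beta$ be a closed invariant two-form on $M\setminus P$ that tames $I$ at the points of $W\setminus P$ close to $P$. Assume that $\beta$ has finite positive integral over every irreducible curve in $W$. Then there is an invariant one-form $\lambda$, supported in an arbitrarily small neighbourhood of a compact subset of $W\setminus P$, such that $\beta+d\lambda$ tames $I$ along $W\setminus P$.
\end{lemma}
\begin{proof}
Each component of the smooth surface $W\setminus P$ has an area form that agrees with $\beta$ near $P$ and has the same integral. The difference has a compactly supported primitive. Extending it to $M$, we may assume that $\beta$ is positive on $W\setminus P$.

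Let $\phi$ be the squared distance to $W$, multiplied by a cut-off function that vanishes near $P$ and is positive on the compact set of points of $W\setminus P$ where $\beta$ does not tame $I$. Along $W$, the form $dd^c\phi$ is semipositive. Where the cut-off is positive, it is positive on every complex line other than $TW$. By Remark~\ref{rem:elementary}(b), adding a large multiple of it makes $\beta$ tame $I$ along $W\setminus P$. Finally, average over $G$.
\end{proof}

Let $s_A$ be the defining section of $\mathcal O(\hA)$. For an invariant Hermitian metric on this bundle, put $t=\log|s_A|^2$. The form $\Theta=dd^ct$ extends smoothly over $\hA$ as minus the curvature. By~\eqref{eq:negative}, the metric can be chosen so that $\Theta$ is positive on $\hA$. Multiplying the metric by $\exp(C|s_A|^2)$, with $C$ large, makes $\Theta$ a K\"ahler form near $\hA$. For any function $g$ we have
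\begin{equation}\label{eq:potential}
dd^cg(t)=g'(t)\,\Theta+g''(t)\,dt\wedge d^ct .
\end{equation}
In particular, near $\hA$ the smooth form $dd^ce^t$ is positive off $\hA$, and along $\hA$ it is semipositive with kernel $T\hA$.

\begin{lemma}\label{lemma:kappa0}
There is a closed invariant form $\kappa_0$ in the class $\hat a_0$ that equals $dd^ce^t$ near $\hA$ and tames $I$ along $W\setminus\hA$.
\end{lemma}
\begin{proof}
Since $\hat a_0(\hA)=0$, a representative of $\hat a_0$ is exact near $\hA$. After adding an exact form and averaging, it equals $dd^ce^t$ near $\hA$ and is K\"ahler near the singular points of $W$ that are not on $\hA$. By~\eqref{eq:areas}, Lemma~\ref{lemma:taming} applies with $P$ the union of these points and $W\cap\hA$. The correction can be taken to vanish near $\hA$.
\end{proof}

\subsection{The ball}
We obtain the ball by smoothing a logarithmic pole at $p$.

\begin{prop}\label{prop:ball}
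There are an invariant exact two-form $\eta$ and an open set $O\subset M$, whose closure misses $\hA$, such that the following hold for all large $R$.
\begin{enumerate}
\item The form $\eta$ is positive on $T\hA$ at the points of $\hA\cap W$.
\item The form $\kappa_0+R\re\Om$ is non-degenerate off $\hA$, and $\sigma_s=\kappa_0+s\eta+R\re\Om$ is symplectic for $0<s\leq1$.
\item For $0<s\leq1$, there is an equivariant symplectic embedding of $B^4(c_1)$ into $(M,\sigma_s)$, centred at $p$, that can be moved into $O$ through non-equivariant symplectic embeddings.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{A form with a pole.} Let $z$ be holomorphic coordinates at $p$ in which $G$ acts linearly. Take an invariant representative of $\hat a_0$ that equals $dd^c|z|^2$ near $p$ and is K\"ahler near the other singular points of $W$. Add to it $c_3\,dd^c(\chi_0\log|z|^2)$, where $\chi_0$ is a radial cut-off function equal to $1$ near $p$. By Stokes' theorem, this lowers the integral over a curve $C\setminus\{p\}$ by $c_3\operatorname{mult}_pC$. By~\eqref{eq:areas} and Lemma~\ref{lemma:taming}, we obtain a closed invariant form $\kappa_p$ on $M\setminus\{p\}$ that tames $I$ along $W\setminus\{p\}$ and equals
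\[
dd^c\bigl(|z|^2+c_3\log|z|^2\bigr)
\]
on a coordinate ball $B_p$.

\emph{Smoothing.} Choose a smooth increasing convex function $\mu$ such that $\mu(u)=u$ for large $u$ and $\mu'(u)=(c_2/c_3)e^u$ for $u\leq0$. Suppose a form is, near a point $x\in B_p$, the sum of a K\"ahler form and of $c_3\,dd^c\log|z-x|^2$. For small $r>0$, its \emph{$r$-smoothing} is obtained by replacing $\log|z-x|^2$ with
\[
\mu\bigl(\log|(z-x)/r|^2\bigr)+\log r^2 .
\]
This changes the form only within a distance $O(r)$ of $x$, and the result is K\"ahler there. Let $\kappa^\flat$ be one fixed smoothing of $\kappa_p$. It is invariant, lies in the class $\hat a_0$, tames $I$ along $W$ and is K\"ahler on $B_p$.

Put $\eta=\kappa^\flat-\kappa_0$. Part (1) holds because $\kappa_0$ vanishes on $T\hA$. There is a neighbourhood of $W$ on which $\kappa^\flat$ tames $I$, and on which $\kappa_0$ tames $I$ off $\hA$. The forms $(1-s)\kappa_0+s\kappa^\flat$, $s>0$, tame $I$ there. So (2) follows as in Remark~\ref{rem:elementary}(a).

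\emph{Moving the pole.} Let $\chi$ be a cut-off function supported in $B_p$ and equal to $1$ near $p$. For $x$ close to $p$, the form
\[
\kappa_x=\kappa_p+c_3\,dd^c\bigl(\chi\,(\log|z-x|^2-\log|z|^2)\bigr)
\]
has its only pole at $x$ and is K\"ahler on $B_p\setminus\{x\}$. Fix such a point $x_*\notin W\cup\hA$, and balls $O'\Subset O\Subset B_p\setminus(W\cup\hA)$ centred at $x_*$. Put
\[
\kappa^\sharp=\kappa^\flat+c_3\,dd^c\bigl(\chi'\log|z-x_*|^2\bigr),
\]
where $\chi'$ is supported in $O'$ and equals $1$ near $x_*$. Consider the path of forms that runs through the $\kappa_x$, with $x$ on the segment from $p$ to $x_*$, and then goes linearly from $\kappa_{x_*}$ to $\kappa^\sharp$.

For each of these two legs, there is an open set containing $W$ and the poles on which $\kappa^\flat$ and all the forms of the leg tame $I$. Outside that set the forms are bounded. By Remark~\ref{rem:elementary}(a), if $R$ is large then, for all small $r$, the forms
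\begin{equation}\label{eq:segment}
(1-u)\,\kappa+u\,\kappa^\flat+R\re\Om,\qquad 0\leq u\leq1,
\end{equation}
are symplectic whenever $\kappa$ is the $r$-smoothing of a form on the path.

\emph{The balls.} Fix such an $R$. In the coordinate $y=(z-x)/r$ at the pole $x$,
\[
\kappa+R\re\Om=c_2\,dd^c|y|^2+O(r^2)\qquad\text{on }\{|y|\leq1\},
\]
in the $C^\infty$ topology and uniformly along the path. As $c_2>c_1$, Moser's argument with radial primitives gives, for small $r$, a symplectic embedding of $B^4(c_1)$ into this region. It varies continuously along the path and is equivariant at the start. Apply Moser's argument to~\eqref{eq:segment}, with the primitives given by the potentials above. We get a path of embeddings of $B^4(c_1)$ into $(M,\sigma_1)$. The first one is equivariant and centred at $p$. The last one lies in $O'$, because the corresponding primitive is supported in $O'$.

Finally, transport this path from $\sigma_1$ to $\sigma_s$ by the Moser flow of a fixed invariant primitive of $\eta$. On $\overline O$ the Moser vector field is $O(1/R)$, uniformly in $s$. For large $R$ it therefore moves $O'$ inside $O$, which proves (3).
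\end{proof}

From now on $R$ is a fixed integer for which Proposition~\ref{prop:ball} holds, and
\[
a=a_0+R\,[\re\Om]\in H^2(X;\Z).
\]
Since $\Om$ vanishes on complex curves, $a$ also satisfies~\eqref{eq:class}.

\section{An equivariant elliptic twist}\label{sec:twist}

We now rotate the phase of $\Om$ in a thin neighbourhood of $\hA$.

\begin{prop}\label{prop:twist}
There are a loop $\om_\theta$, $\theta\in\R/2\pi\Z$, of invariant symplectic forms in the class $\hat a$, and a smooth family $J_\tau$, $\tau\in\C$, $|\tau|\leq\eps$, of invariant almost complex structures equal to $I$ near $W$, with the following properties.
\begin{enumerate}
\item The form $\om_\theta$ tames $J_{\eps e^{i\theta}}$. Every $J_\tau$ with $\tau\neq0$ is tamed by an invariant symplectic form in the class $\hat a$.
\item The structure $J_0$ equals $I$ near $\hA$ and is tamed by some invariant symplectic form. Off $\hA$, it is tamed by a closed invariant form on $M$ in the class $\hat a$.
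\item For vectors $v$ tangent to $\hA$, we have $\Om(v,J_\tau v)=\bar\tau\,\psi\,|v|^2+O(|\tau|^2)$, where the function $\psi\geq0$ does not vanish identically on $\hA$.
\item We have $\om_\theta=\om_0+d\lambda_\theta$ for a loop of invariant one-forms $\lambda_\theta$ that vanish on $O$. The conclusion of Proposition~\ref{prop:ball}(3) holds for $\om_0$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Degenerate forms.} The pull-back of $\Om$ to $\hA$ is zero. By the relative Poincar\'e lemma, $\Om=d\beta$ near $\hA$, for an invariant complex one-form $\beta$ that vanishes at the points of $\hA$. Choose $t_0$ so negative that $U_0=\{t<t_0\}$ misses $O$ and that, near $\overline U_0$, the form $\beta$ is defined, $\Theta$ is K\"ahler and $\kappa_0=dd^ce^t$.

Put $\delta=e^{t_0-1}/3$. For every $t_1<t_0-3$ there is a function $g$ with $g',g''>0$ such that
\[
g(t)=e^t\ \text{ for }t\geq t_0-1,\qquad g'(t)=\delta(1+t-t_1)\ \text{ on }[t_1,t_1+1],\qquad g'(t)=e^t\ \text{ near }-\infty .
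\]
Let $\kappa_1$ be $dd^cg(t)$ on $U_0$ and $\kappa_0$ elsewhere. It equals $\kappa_0$ near $\hA$, and $\kappa_1-\kappa_0$ has an invariant primitive supported in $U_0$. By~\eqref{eq:potential}, it is K\"ahler on $U_0\setminus\hA$, and
\[
\kappa_1\geq\delta\,\Theta'\quad\text{on the shell }\{t_1\leq t\leq t_1+1\},\qquad\text{where }\Theta'=\Theta+dt\wedge d^ct .
\]
Fix a function $\rho_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, put $\rho=\rho_0(t-t_1)$, and define
\[
\nu_\theta=\kappa_1+R\re\Om+d\lambda_\theta,\qquad \lambda_\theta=R\re\bigl((e^{i\theta}-1)\rho\beta\bigr).
\]

We claim that $d(\rho\beta)=\rho_0'\,dt\wedge\beta+\rho\,\Om$ tends to zero on the shell, in the norm of $\Theta'$, as $t_1\to-\infty$. Indeed, $|dt|_{\Theta'}$ is bounded and $|\beta|_{\Theta'}\leq|\beta|_\Theta\to0$. Also $|\Om|_{\Theta'}^2=|\Om|^2_\Theta\cdot\Theta^2/\Theta'^2$, which tends to zero because $|dt|_\Theta\to\infty$ at $\hA$. So we can fix $t_1$ such that every $\nu_\theta$ tames $I$ on the shell. On $U_1=\{t<t_1\}$ we have
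\[
\nu_\theta=\kappa_1+R\re(e^{i\theta}\Om).
\]
Thus the forms $\nu_\theta$ are non-degenerate off $\hA$, and they tame $I$ off $\hA$ on a neighbourhood of $W\cup\overline U_0$. Outside $U_0$ they do not depend on $\theta$.

\emph{Almost complex structures.} Choose an invariant $J_0$ that equals $I$ near $W\cup\overline U_0$ and is tamed by $\nu_0$ off $\hA$. Adding to $\nu_0$ a small multiple of an invariant K\"ahler form of $M$ gives a form that tames $J_0$ everywhere. This proves (2).

The points of $\hA$ at which $\eta$ is not positive on $T\hA$ form a compact set. It misses $W$ by Proposition~\ref{prop:ball}(1), and it is non-empty because $\eta$ is exact. Let $\psi\colon M\to[0,1]$ be an invariant function, supported in $U_1\setminus W$, that is positive on this set. On $U_1\setminus W$, rescale an invariant Hermitian metric so that
\[
\re\Om=\langle I_2\,\cdot,\cdot\rangle,\qquad\im\Om=\langle I_3\,\cdot,\cdot\rangle,
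\]
where $I,I_2,I_3$ are anticommuting orthogonal complex structures. Put
\begin{equation}\label{eq:J}
K_\tau=(\re\tau)I_2-(\im\tau)I_3,\qquad J_\tau=\frac{I+\psi K_\tau}{\sqrt{1+\psi^2|\tau|^2}}
\end{equation}
on the support of $\psi$, and $J_\tau=J_0$ elsewhere. On that support,
\[
\sqrt{1+\psi^2|\tau|^2}\;\Om(v,J_\tau v)=\bar\tau\,\psi\,|v|^2,
\]
which gives (3).

\emph{Taming.} Let $Q(v)=\kappa_1(v,Iv)$. This quadratic form is non-negative on $U_1$, so the Cauchy--Schwarz inequality gives $|\kappa_1(v,K_\tau v)|\leq C|\tau||v|\sqrt{Q(v)}$ on the support of $\psi$. For $\tau=|\tau|e^{i\theta}$ we obtain there
\begin{align*}
\sqrt{1+\psi^2|\tau|^2}\;\nu_\theta(v,J_\tau v)&\geq Q(v)-C\psi|\tau||v|\sqrt{Q(v)}+R\psi|\tau||v|^2\\
&\geq\tfrac12Q(v)+\psi|\tau|\bigl(R-\tfrac12C^2|\tau|\bigr)|v|^2 .
\end{align*}
Fix $\eps>0$ with $C^2\eps\leq R$. For $0<|\tau|\leq\eps$, the function $\nu_\theta(v,J_\tau v)$ is then non-negative on all of $TM$. It vanishes on $v\neq0$ only if $v$ is tangent to $\hA$ at a point where $\psi=0$. For such $v$ we have $\eta(v,J_\tau v)=\eta(v,Iv)>0$. By Remark~\ref{rem:elementary}(b), the form $\nu_\theta+s\eta$ tames $J_\tau$ for all small $s>0$, the bound on $s$ depending only on $|\tau|$. Set $\om_\theta=\nu_\theta+s\eta$, with $s$ small enough for $|\tau|=\eps$. This proves (1).

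For small $s$, the segment from $\sigma_s$ to $\om_0=\sigma_s+\kappa_1-\kappa_0$ consists of symplectic forms. Indeed, it is constant outside a compact subset of $U_0\setminus\hA$, on which $\kappa_0$ and $\kappa_1$ are K\"ahler. The corresponding Moser isotopy is equivariant and supported in $U_0$, which proves (4).
\end{proof}

\section{Holomorphic curves in the fibre class}\label{sec:curves}

We use the standard theory of closed pseudo-holomorphic curves in dimension four: positivity of intersections, the adjunction inequality, and generic transversality and orientations for simple curves~\cite{MS,Wen}. We also use the automatic regularity of embedded spheres of square $-1$~\cite{HLS}, and Gromov compactness for curves of bounded area and genus~\cite{Hum}.

An invariant almost complex structure on $M$ that equals $I$ near $M^G$ is the same thing as an almost complex structure on $X$ that equals $I$ near $S\cup D$. We use one letter for both. In a family, the neighbourhood is taken to be independent of the parameter.

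\begin{defn}
Such a structure $J$ is \emph{admissible} if it is tamed on $M$ by an invariant symplectic form in the class $\hat a$. A \emph{$J$-cycle} is a finite sum of irreducible $J$-holomorphic curves in $X$ with positive integer multiplicities.
\end{defn}

\subsection{Degenerations}

\begin{lemma}\label{lemma:area}
Let $J$ equal $I$ near $M^G$ and be tamed by a closed invariant form $\sigma$ in a class $\hat\alpha$. Then $\alpha$ is positive on every irreducible $J$-curve in $X$ that is not contained in $S$. The $J$-cycles in a given class have bounded area, locally uniformly in $J$.
\end{lemma}
\begin{proof}
The form $\sigma$ descends to $X\setminus(S\cup D)$. Let $u$ be a curve not contained in $S\cup D$. Normalizing its fibre product with $M\to Y$ gives a $J$-holomorphic map $\hat u$ from an $n$-sheeted branched cover of its domain to $M$. Hence $\int u^*\sigma=\frac1n\int\hat u^*\sigma=\alpha(u)$, and this is positive. Also $\alpha(D)=\int_{\widehat D}\sigma>0$.

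Let $\gamma$ be a K\"ahler form on $X$. It tames $J$ near $S\cup D$. For large $C$, the form $\gamma+C\sigma$ therefore dominates a fixed multiple of the area form on every $J$-complex line outside $S\cup D$. So the area of a cycle is at most a constant times its pairing with $[\gamma]+C\alpha$. This also holds for components in $S\cup D$, on which $\alpha\geq0$.
\end{proof}

\begin{lemma}\label{lemma:cycles}
Let $J$ be admissible.
\begin{enumerate}
\item Every $J$-cycle in the class $E_1$ or $E_2$ is an embedded sphere.
\item Every $J$-cycle in the class $F$ has the form $C+T$, where $T$ is a possibly empty cycle in $S$, and $C$ is an irreducible curve that meets $S$ and has $a(C)=1$. Either $C$ is an embedded torus and $T=0$, or $C$ is rational and $c_1(X)\cdot C=0$.
\item A $J$-cycle in the class $F$ is disjoint from every $J$-cycle in the class $E_1$ or $E_2$.
\end{enumerate}
\end{lemma}
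\begin{proof}
The class $a$ is integral, vanishes on the $S_i$, is positive on all other curves, and takes the value $1$ on $F$ and $E_i$. So a cycle in one of these classes is $C+T$, with $C$ irreducible, $a(C)=1$ and $T$ supported in $S$. Let $K=-c_1(X)$. Since all $e_i\geq2$, we have $K\cdot T\geq0$, and $T^2\leq-2$ if $T\neq0$. The genus $g$ of the normalization of $C$ satisfies $2g-2\leq C^2+K\cdot C$, with equality exactly when $C$ is embedded.

For the class $E_i$, the right-hand side is $-2+T^2-K\cdot T$. Hence $T=0$ and $C$ is an embedded sphere.

For the class $F$, it is $-2F\cdot T+T^2-K\cdot T$, where $F\cdot T\geq0$. If $T=0$, then $C$ is an embedded torus or is rational, $K\cdot C=0$, and $C\cdot S_1=1$. If $T\neq0$, then $g=0$ and $F\cdot T=K\cdot T=0$. In that case $K\cdot C=0$ and $C\cdot T=-T^2>0$. This proves (2).

Finally, every component of $C+T$ has intersection number zero with $E_i$. So (3) follows from positivity of intersections.
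\end{proof}

We call a stable map \emph{degenerate} if its cycle has the form $C+T$ of part (2), with $C$ rational. A stable map of genus one whose cycle is an embedded torus is the inclusion of that torus. So, for admissible $J$, every stable map of genus one in the class $F$ is either an embedded torus or degenerate.

The structure $J_0$ is not admissible, since $A$ is $J_0$-holomorphic and $a(A)=0$. Let $X'$ be the surface obtained from $X$ by contracting $E_1$ back to the point $x_1$. A structure equal to $I$ near $E_1$ descends to $X'$, and the total transform of a cycle of class $F$ in $X'$ is a cycle of class $F$ in $X$.

\begin{lemma}\label{lemma:centre}
The only $J_0$-cycle in the class $F$ that meets $E_1\cup E_2$ is $A+E_1$. Suppose that $J$ equals $I$ on a fixed neighbourhood of $S\cup D\cup E_1\cup E_2$ and is sufficiently close to $J_0$. Then every $J$-holomorphic stable map of genus one to $X'$ in the class $F$ is either an embedded torus, or is degenerate and misses $x_1$.
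\end{lemma}
\begin{proof}
By Proposition~\ref{prop:twist}(2) and the proof of Lemma~\ref{lemma:area}, the class $a$ is positive on every irreducible $J_0$-curve not contained in $A\cup S$. A cycle in the class $F$ is thus $C+mA+T$, with $a(C)=1$ and $T$ in $S$. Intersecting with $E_1$ gives $C\cdot E_1=-m$. If $m>0$, then $C=E_1$, $m=1$ and $T=0$. If $m=0$, the cycle misses $E_1\cup E_2$, as in Lemma~\ref{lemma:cycles}(3).

Now let $u_\nu$ be stable maps as in the statement, for structures converging to $J_0$. By Lemma~\ref{lemma:area} their areas are bounded, so a subsequence converges. If the limit cycle is $F_1$, then the limit is the inclusion of $F_1$, and $u_\nu$ is an embedded torus for large $\nu$. Otherwise the limit cycle is $C+T$ and misses $x_1$. For large $\nu$, exactly one component of $u_\nu$ then has $a$-value $1$, and the others converge into $S$. They lie in $S$, since a small neighbourhood of $S$ contains no other compact complex curve. The adjunction argument of Lemma~\ref{lemma:cycles} now applies to $u_\nu$.
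\end{proof}

\begin{lemma}\label{lemma:regular}
The space of pairs $(\tau,C)$, where $C$ is a $J_\tau$-holomorphic torus in $X'$, is cut out transversally at $(0,F_1)$ and has dimension two. The evaluation map from its universal curve to $X'$ is a local diffeomorphism along $F_1$.
\end{lemma}
\begin{proof}
The normal bundle $\mathcal N$ of the fibre $F_1$ is holomorphically trivial. The linearized operator has the form
\[
\C\oplus\Gamma(\mathcal N)\longrightarrow\Om^{0,1}(F_1;\mathcal N),\qquad(\dot\tau,\xi)\longmapsto\bar\partial\xi+\Lambda(\dot\tau),
\]
where $\Lambda(\dot\tau)$ comes from the normal component of the variation of $J_\tau$ on $TF_1$. Its real index is two. On $X'$ the form $\Om$ has no zero along $F_1$, so it identifies $\mathcal N$ with the canonical bundle of $F_1$, and the target with the complex two-forms on $F_1$. Under this identification $\bar\partial\xi$ is exact. By Proposition~\ref{prop:twist}(3), $\Lambda(\dot\tau)$ is a non-zero constant times $\overline{\dot\tau}\,\psi$ times an area form.

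Integrating over $F_1$ shows that $\dot\tau=0$ on the kernel. The kernel is therefore $H^0(\mathcal N)\cong\C$, so the operator is onto. Non-zero elements of $H^0(\mathcal N)$ have no zeros, which gives the last assertion.
\end{proof}

\subsection{The degree argument}

\begin{prop}\label{prop:degree}
Let $k\geq1$. The loop $\theta\mapsto J_{\eps e^{ik\theta}}$ is not homotopic, through admissible structures, to a loop of structures that have no cycle in the class $F$.
\end{prop}
\begin{proof}
Suppose that it is. Let $\Delta=\{|w|\leq2\}$ and $\Delta_0=\{|w|\leq1\}$, and let $b$ be a Blaschke product with $k$ simple zeros $w_1,\dots,w_k$. Put $J^w=J_{\eps b(w)}$ for $w\in\Delta_0$. The homotopy extends this to a smooth family over $\Delta$, in which $J^w$ is admissible unless $w$ is one of the $w_j$, and has no cycle in the class $F$ if $w\in\partial\Delta$.

\emph{Fixing the exceptional spheres.} The curves $E_1$ and $E_2$ are holomorphic for $w\in\Delta_0$. By Lemma~\ref{lemma:cycles}(1), compactness, automatic regularity and positivity of intersections, each class $E_i$ contains a unique $J^w$-holomorphic sphere for every $w\in\Delta$, and this sphere depends smoothly on $w$. The two spheres are disjoint from each other and from $S\cup D$. Extend their isotopies to isotopies of $X$ that are trivial over $\Delta_0$ and near $S\cup D$. These lift to $M$ and preserve admissibility. After pulling back, we may assume that $E_1$ and $E_2$ are $J^w$-holomorphic for all $w$.

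\emph{Passing to $X'$.} The structure $J^w$ descends to $X'$ for $w\in\Delta_0$, and to $X'\setminus\{x_1\}$ for all $w$. Let $\overline{\mathcal M}$ be the space of pairs $(w,u)$, where $u$ is a $J^w$-holomorphic stable map of genus one in the class $F$, with values in $X'$ if $w\in\Delta_0$ and in $X'\setminus\{x_1\}$ otherwise. Away from the $w_j$, cycles in the class $F$ miss $E_1$ by Lemma~\ref{lemma:cycles}(3), so these are just the stable maps to $X$. Hence $\overline{\mathcal M}$ is compact. It is empty over $\partial\Delta$.

By Lemmas~\ref{lemma:cycles}(3) and~\ref{lemma:centre}, no element of $\overline{\mathcal M}$ meets $E_2$, and the only elements through $x_1$ are the $k$ pairs $(w_j,F_1)$. By Lemma~\ref{lemma:regular}, these pairs are regular, and the evaluation map is a local diffeomorphism at the corresponding $k$ preimages of $x_1$. Near each $w_j$, the family is the pull-back of $J_\tau$ by an orientation-preserving local diffeomorphism. So the $k$ preimages have the same sign.

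\emph{Perturbation.} Make a small generic perturbation of the family, supported away from $\partial\Delta$ and outside a small neighbourhood of $S\cup D\cup E_1\cup E_2$. By compactness and the implicit function theorem, it remains true that no element of $\overline{\mathcal M}$ meets $E_2$, and that those through $x_1$ are $k$ embedded tori giving regular preimages of the same sign. Admissibility is an open condition, and Lemma~\ref{lemma:centre} applies near the $w_j$. So every element of $\overline{\mathcal M}$ is still an embedded torus or degenerate.

The tori, and the rational curves $C$ of the degenerate elements, are simple and enter the region of the perturbation. In a generic two-parameter family, simple curves of genus $g$ with zero Chern number form an oriented manifold of dimension $2g$. Hence the tori form an oriented surface without boundary, and only countably many rational curves occur.

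Let $\mathcal U$ be the oriented four-manifold of triples $(w,C,y)$, where $C$ is one of the tori and $y\in C$. Let $\Xi\subset X'$ be the union of the images of the degenerate elements. It is compact, and it is contained in the union of $S$ and countably many smooth images of spheres. So $X'\setminus\Xi$ is open and connected, and it contains $x_1$ and $E_2$. The evaluation map $\mathcal U\to X'$ is proper over $X'\setminus\Xi$, and therefore has a degree. This degree is $0$ when computed at a point of $E_2$, and $\pm k$ when computed at $x_1$. This is a contradiction.
\end{proof}

\subsection{Large balls exclude the fibre class}

\begin{lemma}\label{lemma:monotonicity}
Let $\sigma_\theta$ be a loop of invariant symplectic forms in the class $\hat a$ that tame $I$ along $M^G$. Let $j_\theta$ be a loop of equivariant symplectic embeddings of $B^4(c)$ into $(M,\sigma_\theta)$, centred at $p$, with $c>n$. Then there is a loop of admissible structures, tamed by $\sigma_\theta$, that have no cycle in the class $F$.
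\end{lemma}
\begin{proof}
The group acts freely on $B^4(c)\setminus\{0\}$, so the balls meet $M^G$ only at $p$. For small $r>0$, we can thus choose a loop of invariant $\sigma_\theta$-tame structures that equal $I$ near $M^G$, and for which $j_\theta$ is holomorphic on $B^4(c)\setminus B^4(r)$.

Suppose that one of them has a cycle $C+T$ in the class $F$. By Lemma~\ref{lemma:cycles}(2), $\widehat C$ is a connected curve through $p$, of area $n\,a(C)=n$. It is not contained in the ball, on which $\sigma_\theta$ is exact. Hence $j_\theta^{-1}(\widehat C)$ cuts out a closed complex curve of area at most $n$ in the interior of $B^4(c)\setminus B^4(r)$, and this curve meets every concentric sphere there.

Assume that this happens for a sequence $r\to0$. By Bishop's compactness theorem, a subsequence of these curves converges to a complex curve in the punctured open ball, of area at most $n$, that meets every concentric sphere. By the Remmert--Stein theorem, its closure is a complex curve through the origin. By Lelong's inequality, its area is at least $c$. (See~\cite{Chi} for these three results.) This contradicts $c>n$, so every sufficiently small $r$ gives the required loop.
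\end{proof}

\section{Components of the space of equivariant embeddings}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\om=\om_0$ and let $\iota\in\Emb^G(M,p,c_1)$ be given by Proposition~\ref{prop:twist}(4). Moser's argument, with the primitives $\partial_\theta\lambda_\theta$, gives equivariant diffeomorphisms $f_\theta$, $\theta\in\R$, with $f_0=\mathrm{id}$ and $f_\theta^*\om_\theta=\om$. They fix the isolated fixed point $p$ and are the identity on $O$. Put $f=f_{2\pi}$, so that $f_{2\pi k}=f^k$. This proves (2).

The embedding $\iota$ is isotopic, through symplectic embeddings, to an embedding $\iota'$ with image in $O$. Hence $f^k\circ\iota$ is isotopic to $f^k\circ\iota'=\iota'$. An isotopy of symplectic balls extends to an ambient Hamiltonian isotopy, which gives (3).

Suppose that (1) fails for some $c>n$. After composing with a power of $f$, there are $k\geq1$ and a smooth path in $\Emb^G(M,p,c)$ from the restriction of $f^k\circ\iota$ to that of $\iota$. Consider the path of pairs
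\[
\bigl(\om_\theta,\ f_\theta\circ\iota|_{B^4(c)}\bigr),\qquad0\leq\theta\leq2\pi k,
\]
and close it up by this path of embeddings, keeping the form equal to $\om$. The forms $\om_\theta$ tame $I$ along $M^G$, because they tame $J_{\eps e^{i\theta}}$. Lemma~\ref{lemma:monotonicity} therefore gives a loop of admissible structures, tamed by this loop of forms, with no cycle in the class $F$.

The same loop of forms tames the loop $J_{\eps e^{i\theta}}$, $0\leq\theta\leq2\pi k$, followed by a constant path. The invariant structures that are tamed by a given form and equal $I$ near $M^G$ form a contractible space. So the two loops are homotopic through admissible structures, contrary to Proposition~\ref{prop:degree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By~\cite[Section~2]{CCKP}, for an abelian subgroup $G\subset\mathrm U(2)$ the group $\Symp^G(B^4(c))$ deformation retracts onto the centralizer of $G$ in $\mathrm U(2)$, which is connected. The path components of $\Emb^G(M,p,c)$ are therefore invariant under reparametrization. As they are open, their images partition $\IEmb^G(M,p,c)$ into open sets, and there are infinitely many of them by Theorem~\ref{thm:main}.
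\end{proof}

\end{document}
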